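\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp late--time tails for the wave equation with a long--range inverse power potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation on $\R^d$, $d\geq1$, with a repulsive potential of size $|x|^{-\alpha}$ where $0<\alpha<2$. No symmetry is assumed. If the potential is analytic in the radial variable near infinity, we prove that local energy decays like $\exp(-\kappa t^{1-\alpha/2})$, and we compute the optimal constant $\kappa$. No potential with the same asymptotics, however rough, has a better rate. On the line, and in all dimensions if the potential is isotropic up to a sufficiently small remainder, we obtain the tail itself, which oscillates with a slowly decreasing frequency. The corresponding sharp results hold for the Schr\"odinger equation.
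\end{abstract}

\maketitle

\section{Introduction}

A wave that travels through a slowly decaying potential leaves a tail behind. The basic problem, which goes back to Price's work on black holes \cite{price}, is to determine this tail from the behavior of the potential at infinity. For potentials of size $|x|^{-\alpha}$ on the line with $\alpha>2$, Ching, Leung, Suen and Young \cite{ching1,ching2} predicted the law $t^{-\alpha}$. Donninger and Schlag \cite{DS} proved this bound for $2<\alpha\leq4$ and noted that other exponents call for different methods. Costin and Huang \cite{CH} treated further classes with $\alpha>2$. By now there is a precise theory of short--range tails on curved backgrounds \cite{hintz,LO} and of the borderline case $\alpha=2$ \cite{gajic,GV}. All these tails are polynomial. The long--range exponents were set aside in \cite{ching1}, and to our knowledge the decay law for $\alpha<2$ has not been determined, even on the line.

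In this paper we find that law for
\begin{equation}\label{eq_wave}
\psi_{tt}-\Delta\psi+V(x)\psi=0,\qquad (\psi,\psi_t)|_{t=0}=(f,g),\qquad x\in\R^d,
\end{equation}
for all $0<\alpha<2$ and all $d\geq1$. The tail is caused by tunneling and is invisible to any finite order of perturbation theory. In contrast to the short--range case, a more slowly decaying potential gives \emph{faster} decay of the wave.

The closest earlier results concern the Schr\"odinger and heat equations. Yafaev \cite{yafaev} analyzed small energies in one dimension by ODE methods and obtained subexponential Schr\"odinger decay for analytic potentials. Nakamura \cite{nakamura} showed in all dimensions that the spectral measure is exponentially small at zero energy, and that smooth repulsive potentials give local decay faster than any power. Wang \cite{wang} proved upper bounds of the form $\exp(-Ct^{(2-\alpha)/(2+\alpha)})$ for the heat equation and, under analyticity assumptions, for the Schr\"odinger equation in all dimensions, with an unspecified constant $C$. Theorem~\ref{thm_schr} identifies the optimal constant and the leading term.

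\subsection{The main theorems}
Let $V\in L^\infty(\R^d)$ be real and let $A=-\Delta+V$ with domain $H^2(\R^d)$. We write $x=r\omega$ with $\omega\in\Sp$, the unit sphere, which is $\{\pm1\}$ if $d=1$. Our hypotheses are the following.
\begin{itemize}
\item[(V1)] $r^\alpha V(r\omega)\to q(\omega)$ uniformly as $r\to\infty$, where $q$ is continuous and positive.
\item[(V2)] $A$ has no eigenvalues in $(-\infty,0]$.
\item[(V3)] For every $\theta_1<\pi/(2-\alpha)$ there is an $R_0$ such that $r\mapsto V(r\,\cdot)$ extends to a holomorphic $L^\infty(\Sp)$--valued function on the sector $\{|z|>R_0,\ |\arg z|<\theta_1\}$ of the Riemann surface of the logarithm. In this sector $z^\alpha V(z\,\cdot)\to q$ uniformly as $|z|\to\infty$.
\end{itemize}
If $q$ were negative somewhere, $A$ would have negative eigenvalues and waves would grow exponentially. Condition (V2) holds whenever $V\geq0$. Condition (V3) holds if, near infinity, $V$ is a convergent power series in finitely many inverse powers of $r$ with bounded angular coefficients. We set
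\begin{equation}\label{eq_const}
c=\min_{\Sp}q,\qquad \beta=1-\frac\alpha2,\qquad
b=\frac{\sqrt c}{\beta}\left(\frac{2\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)}{\Gamma(\frac1\alpha)}\right)^{\alpha/2},\qquad
\kappa=b\sin\frac{\pi\alpha}{4}.
\end{equation}

\begin{theorem}\label{thm_rate}
Let $d\geq1$, $0<\alpha<2$, and assume {\rm(V1)} and {\rm(V2)}.
\begin{itemize}
\item[(i)] If {\rm(V3)} holds, then for every $R>0$ and $\kappa'<\kappa$ the solutions of Eq.~\eqref{eq_wave} with data supported in the ball $B_R$ satisfy
\[
\|\psi(t)\|_{H^1(B_R)}+\|\psi_t(t)\|_{L^2(B_R)}\lesssim e^{-\kappa't^\beta}\left(\|f\|_{H^1}+\|g\|_{L^2}\right),\qquad t\geq0 .
\]
\item[(ii)] Whether or not {\rm(V3)} holds, every nonzero, nonnegative and compactly supported $g\in L^2$ satisfies
\[
\limsup_{t\to\infty}\ t^{-\beta}\log\big|\langle\cos(t\sqrt A)g,g\rangle\big|\geq-\kappa .
\]
\end{itemize}
\end{theorem}

Since $\cos(t\sqrt A)g=\psi_t(t)$ for the data $(0,g)$, the constant $\kappa$ in (i) is optimal for every admissible potential. To describe the leading term we add one hypothesis.
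\begin{itemize}
\item[(V4)] For some $\delta_0>0$, $V(z\omega)=q(\omega)z^{-\alpha}+O(|z|^{-1-\alpha/2-\delta_0})$ in the sectors of (V3). If $d\geq2$, then $q$ is constant.
\end{itemize}
The remainder need not be radial. For compactly supported $g\in L^2$, let $A^{-1}g$ be the unique solution of $Au=g$ with $\nabla u,\langle x\rangle^{-\alpha/2}u\in L^2$ (see Lemma~\ref{lem_hardy}), and put
\begin{equation}\label{eq_F}
(\cF g)(\omega)=\lim_{r\to\infty}r^{\frac{d-1}2}(cr^{-\alpha})^{\frac14}e^{\sqrt c\,r^\beta/\beta}(A^{-1}g)(r\omega).
\end{equation}
We will show that the limit exists for each spherical harmonic coefficient and defines a bounded map $\cF:L^2(B_R)\to L^2(\Sp)$. Let $\Pi=\cF^*\cF$. Then $\Pi g$ is a static solution of Eq.~\eqref{eq_wave}, because $\cF Au=0$ for $u\in C_c^\infty$.

\begin{theorem}\label{thm_tail}
Assume {\rm(V1)--(V4)}. As $t\to\infty$,
\[
\psi(t)=2\sqrt{\frac{\alpha\beta b}{\pi}}\;t^{-\frac12-\frac\alpha4}\,e^{-\kappa t^\beta}
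\left[\sin\left(b\,t^\beta\cos\frac{\pi\alpha}4+\frac{(2+\alpha)\pi}{8}\right)\Pi g+o(1)\right]
\]
in $L^2(B_R)$, uniformly for data supported in $B_R$ with $\|f\|_{H^1}+\|g\|_{L^2}\leq1$. Moreover, $\Pi g\neq0$ whenever $g\geq0$ and $g\neq0$.
\end{theorem}

The constants arise from a simple minimization. Put
\[
\gamma=\frac2\alpha-1,\qquad a=2c^{1/\alpha}\int_0^1\sqrt{s^{-\alpha}-1}\,ds=\sqrt\pi\,c^{1/\alpha}\,\frac{\Gamma(\frac1\alpha-\frac12)}{\Gamma(\frac1\alpha)},
\]
so that $2\int_0^\infty(cr^{-\alpha}-\lambda^2)_+^{1/2}dr=a\lambda^{-\gamma}$. For $n=1,2$ and $s>0$ we have
\begin{equation}\label{eq_min}
\min_{\lambda>0}\,(s\lambda^n+a\lambda^{-\gamma})=b_ns^{\beta_n},\qquad \beta_n=\frac{\gamma}{\gamma+n},\qquad b_n=\frac1{\beta_n}\left(\frac{a\gamma}{n}\right)^{1-\beta_n},
\end{equation}
and the minimum is attained at $\lambda_n(s)=(a\gamma/(ns))^{1/(\gamma+n)}$. Let $\kappa_n=b_n\cos(\pi\beta_n/2)$. Then $(\beta_1,b_1,\kappa_1)=(\beta,b,\kappa)$ and $\beta_2=(2-\alpha)/(2+\alpha)$.

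\begin{theorem}\label{thm_schr}
Let $\chi$ be the indicator function of $B_R$. Under {\rm(V1)--(V3)},
\[
\limsup_{t\to\infty}\ t^{-\beta_2}\log\|\chi e^{itA}\chi\|_{L^2\to L^2}=-\kappa_2,
\]
and the inequality $\geq$ does not require {\rm(V3)}. If {\rm(V4)} holds as well, then in operator norm
\[
\chi e^{itA}\chi=\frac{2\lambda_2(s)}{\sqrt{\pi(\gamma+2)s}}\;e^{-b_2s^{\beta_2}}\,(\Pi+o(1)),\qquad s=te^{-i\pi/2},\quad t\to\infty .
\]
\end{theorem}

\begin{remark}
For nonconstant $q$ in dimension $d\geq2$ we determine the exact exponential rate but not the leading term. All our upper bounds on the evolution use analyticity. If (V3) holds only for one $\theta_1>0$, the proof still gives Theorem~\ref{thm_rate}(i) for some $\kappa'>0$.
\end{remark}

\subsection{Applications}
Let $V=|x|^{-1}*\mu$ be the Coulomb potential in $\R^3$ of a bounded, compactly supported density $\mu\geq0$ with total charge $Z>0$. The multipole expansion gives (V1)--(V4) with $\alpha=1$ and $c=Z$. Hence
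\[
\psi(t)=2(Z/\pi)^{1/4}\,t^{-3/4}e^{-\sqrt{2\pi Zt}}\left[\sin\left(\sqrt{2\pi Zt}+\tfrac{3\pi}8\right)\Pi g+o(1)\right].
\]
If $\mu$ is radial, $\Pi$ is nonzero in every angular momentum sector. Thus all multipoles decay at the same rate, in contrast to Price's law.

Next consider a static spacetime $-dt^2+dx^2+\varrho(x)^2d\omega^2$ on $\R\times\R\times S^2$, where $\varrho>0$ is smooth and $\varrho(x)=|x|^\sigma$ for large $|x|$, with $0<\sigma<1$. These ends open more slowly than the conical ends of \cite{SSS}. After multiplication by $\varrho$, a wave of angular momentum $\ell\geq1$ solves Eq.~\eqref{eq_wave} on the line with $V=\ell(\ell+1)\varrho^{-2}+\varrho''/\varrho$. Our hypotheses hold with $\alpha=2\sigma$ and $c=\ell(\ell+1)$. The tail therefore has exponential order $\sqrt{\ell(\ell+1)}\,t^{1-\sigma}$.

\subsection{Outline of the proof}
As in \cite{DS}, everything is decided by the spectral density $\rho(\lambda)$ near $\lambda=0$. A wave of frequency $\lambda$ has to tunnel through a barrier of length about $\lambda^{-2/\alpha}$, which makes $\rho(\lambda)$ roughly of size $e^{-a\lambda^{-\gamma}}$ (Section~\ref{sec_tunnel}). This alone says nothing about the Fourier transform of $\rho$, whose size is governed by a saddle point on the ray $\arg\lambda=\pi\alpha/4$.

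In Section~\ref{sec_cont} we rotate the radial variable through a large angle and show that $\rho$ is \emph{bounded} near zero in every sector $|\arg\lambda|\leq\varphi_0<\pi/(2\gamma)$. The limiting angle is exactly the one at which $e^{-a\lambda^{-\gamma}}$ ceases to decay. Consequently the Phragm\'en--Lindel\"of principle carries the tunneling estimate to the saddle point with no loss in the constant. This is what allows us to dispense with symmetry and with angular regularity.

For the leading term we factor $\rho$ through far field patterns, which we control by a monotonicity formula along complex rays (Section~\ref{sec_measure}). The lower bound rests on a different idea. Positivity gives a lower bound for $e^{-s\sqrt A}$, and an uncertainty principle transfers it to $\cos(t\sqrt A)$ at the cost of the factor $\cos(\pi\beta/2)$. The same factor appears at the saddle point, so the two bounds meet (Section~\ref{sec_osc}).

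\subsection{Notations and conventions}
Unlabelled norms are $L^2$ norms or operator norms. Constants may depend on $V$, $d$, $R$ and on parameters that have been fixed, but never on $t$, $\lambda$ or the data. The letter $\delta$ denotes small positive constants. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
Q[u]=\int|\nabla u|^2+V|u|^2,\qquad \|u\|_\cH^2=\int|\nabla u|^2+\langle x\rangle^{-\alpha}|u|^2 .
\]
The space $\cH$ is the completion of $C_c^\infty$ in this norm. Powers and arguments are taken on the Riemann surface of the logarithm.

\section{Tunneling at small energies}\label{sec_tunnel}

In this section we use only (V1) and (V2). By Weyl's theorem they imply $A\geq0$.

\subsection{Positivity}

\begin{lemma}\label{lem_hardy}
We have $Q[u]\gtrsim\|u\|_\cH^2$. Moreover, for every $c'<c$ and every sufficiently large $R$ there is a $\delta>0$ such that
\begin{equation}\label{eq_hardy}
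A\geq\delta\,1_{r<R}+c'r^{-\alpha}1_{r\geq R}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=\tilde V+V_c$, where $\tilde V$ is comparable to $\langle x\rangle^{-\alpha}$ and $V_c$ has compact support. Suppose that $\|u_j\|_\cH=1$, $Q[u_j]\to0$ and $u_j\rightharpoonup u$. By Rellich's theorem $\int V_c|u|^2=\lim\int V_c|u_j|^2<0$, so $u\neq0$. By lower semicontinuity $Q[u]=0$, so $u$ minimizes $Q$ and $Au=0$. For $\phi=\min(\langle x\rangle,N)$ this gives
\[
Q[\phi u]=\int|\nabla\phi|^2|u|^2\leq\int\langle x\rangle^{-2}|\phi u|^2 .
\]
Since $\langle x\rangle^{-2}\leq\tilde V/2$ outside a ball, $\int\tilde V|\phi u|^2$ is bounded independently of $N$. Hence $u\in L^2$, which contradicts (V2).

For the second claim take $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\leq R/2$, $\chi_1=0$ for $r\geq R$ and $|\nabla\chi_j|\lesssim R^{-1}$. Then
\[
Q[u]\geq Q[\chi_1u]+Q[\chi_2u]-CR^{-2}\int_{R/2<r<R}|u|^2 .
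\]
Apply the first claim to $\chi_1u$ and (V1) to $\chi_2u$. The last term is absorbed because $R^{-2}\ll R^{-\alpha}$.
\end{proof}

\subsection{Upper and lower bounds}
The next lemma is an Agmon estimate \cite{agmon}. It is the bound of \cite{nakamura} with the sharp constant, and its proof uses Davies' weighted semigroup estimate \cite{davies}.

\begin{lemma}\label{lem_agmon}
For every $R$ and $a'<a$ we have $\|1_{B_R}1_{[0,\lambda^2]}(A)\|^2\lesssim e^{-a'\lambda^{-\gamma}}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is small and that \eqref{eq_hardy} holds. Let $P=1_{[0,\lambda^2]}(A)$, $\mu=(1+\varepsilon)\lambda$, $r_\mu=(c'/\mu^2)^{1/\alpha}$ and
\[
W=\mu^21_{r\geq r_\mu},\qquad \phi(r)=\int_{\max(r,R)}^\infty(c's^{-\alpha}-\mu^2)_+^{1/2}\,ds .
\]
Then $A+W-|\nabla\phi|^2\geq\mu^2$. The real part of the form of $e^\phi(A+W)e^{-\phi}$ is the form of this operator, so $\|e^\phi e^{-s(A+W)}e^{-\phi}\|\leq e^{-s\mu^2}$. Differentiating $e^{-s(A+W)}e^{sA}P$, which tends to zero as $s\to\infty$, we find
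\[
P=\int_0^\infty e^{-s(A+W)}\,W\,e^{sA}P\,ds .
\]
Since $\phi=0$ on the support of $W$, it follows that $\|e^\phi P\|\leq\mu^2/(\mu^2-\lambda^2)\lesssim1$. On $B_R$ we have $2\phi=(c'/c)^{1/\alpha}a\mu^{-\gamma}-O(1)$. It remains to take $c'$ close to $c$ and $\varepsilon$ small.
\end{proof}

\begin{lemma}\label{lem_heat}
Let $g\in L^2$ be nonzero, nonnegative and compactly supported. Then, for $n=1,2$,
\[
\log\langle e^{-sA^{n/2}}g,g\rangle=-(b_n+o(1))s^{\beta_n},\qquad s\to\infty .
\]
\end{lemma}

\begin{proof}
By the spectral theorem and Lemma~\ref{lem_agmon}, the inner product is at most a constant times
\[
\int_0^\infty sn\lambda^{n-1}e^{-s\lambda^n-a'\lambda^{-\gamma}}d\lambda\leq\varepsilon^{-1}\sup_{\lambda>0}e^{-(1-\varepsilon)s\lambda^n-a'\lambda^{-\gamma}} .
\]
The upper bound now follows from Eq.~\eqref{eq_min}.

For the lower bound fix $c_1>c$ and put $a_1=(c_1/c)^{1/\alpha}a$. Choose a spherical cap $D$ with $\sup_Dq<c_1$. Let $Y\geq0$ be its normalized Dirichlet ground state, with eigenvalue $\nu$. If $d=1$, then $D$ is a point, $Y=1$ and $\nu=0$. Put $\nu_0=\nu+(d-1)(d-3)/4$, and choose $R$ so large that
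\[
V\leq V_+:=c_1r^{-\alpha}-\nu_0r^{-2}\qquad\text{for } r>R,\ \omega\in D .
\]
For small $\lambda>0$ let $w$ solve $w''=(c_1r^{-\alpha}-\lambda^2)w$ with $w(R)=0$ and $w'(R)=1$. Let $r_\lambda=(c_1/\lambda^2)^{1/\alpha}$. Since $\lambda r_\lambda\to\infty$, Sturm's theorem shows that the next zero $r_1$ of $w$ lies in $(r_\lambda,3r_\lambda)$.

On $[R,r_\lambda]$ we have $w\geq r-R$. There the function $k=(c_1r^{-\alpha}-\lambda^2)^{1/2}$ decreases, so $(w'^2+k^2w^2)'\leq2k(w'^2+k^2w^2)$. Hence $w'\leq\exp(\frac12a_1\lambda^{-\gamma})$, and this bound persists up to $r_1$ by concavity.

The function $\phi=r^{-(d-1)/2}wY$ is a Dirichlet eigenfunction of $-\Delta+V_+$ on $\{R<r<r_1,\ \omega\in D\}$ with eigenvalue $\lambda^2$. Extend it by zero. Then
\[
\|\phi\|^2\lesssim r_\lambda^3e^{a_1\lambda^{-\gamma}},\qquad\phi\geq\phi_0,
\]
where $\phi_0\geq0$ is nonzero and independent of $\lambda$. The Feynman--Kac formula gives $e^{-sA}\phi\geq e^{-s\lambda^2}\phi$. Since $e^{-s\sqrt A}$ is an average of heat operators, also $e^{-s\sqrt A}\phi\geq e^{-s\lambda}\phi$. Both semigroups are positivity improving, and therefore
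\[
\|e^{-(s+1)A^{n/2}}g\|\,\|\phi\|\geq\langle e^{-A^{n/2}}g,e^{-sA^{n/2}}\phi\rangle\geq e^{-s\lambda^n}\langle e^{-A^{n/2}}g,\phi_0\rangle\gtrsim e^{-s\lambda^n}.
\]
Square this inequality, choose $\lambda$ to minimize $2s\lambda^n+a_1\lambda^{-\gamma}$, and let $c_1\to c$.
\end{proof}

\section{Analytic continuation of the resolvent}\label{sec_cont}

We now assume (V3) as well. We fix $R$ and continue the operator
\[
\cR(\lambda)=1_{B_R}(A-\lambda^2)^{-1}1_{B_R},\qquad 0<\arg\lambda<\pi,
\]
by complex scaling \cite{AC,hunziker}. Since the angles are large and $V$ is analytic only in $r$, we give the details.

\subsection{The rotated operator}
Fix $0<\theta_0<\theta_1<\pi/(2\beta)$ and let $R_0$ be as in (V3). Let $h_0$ be smooth and nondecreasing, with $h_0=0$ on $(-\infty,0]$ and $h_0=1$ on $[1,\infty)$. For small $\varepsilon$ and large $R_1>2\max(R,R_0)$ put
\[
h(r)=h_0(\varepsilon\log(r/R_1)),\qquad R_2=R_1e^{1/\varepsilon},\qquad z=re^{\zeta h(r)},
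\]
where $|\re\zeta|<\frac12$ and $|\im\zeta|<\theta_1$. With $z\partial_z=(1+\zeta rh')^{-1}r\partial_r$ we define
\begin{align*}
A_\zeta&=-z^{-2}\left((z\partial_z)^2+(d-2)z\partial_z+\Delta_\Sp\right)+V(z\omega)\\
&=-e^{-2\zeta h}\left(\Delta+m_2\partial_r^2+m_1\partial_r\right)+V(z\omega).
\end{align*}
The functions $m_j(r)$ are supported in $[R_1,R_2]$. They satisfy $|m_2|+r|m_2'|+r|m_1|\lesssim\varepsilon$, uniformly in $R_1$ and $\zeta$. Let $\mathcal D$ be the set of $(\zeta,\lambda)$ with $0<\arg\lambda+\im\zeta<\pi$.

\begin{lemma}\label{lem_scaling}
For $(\zeta,\lambda)\in\mathcal D$ the operator $A_\zeta-\lambda^2:H^2\to L^2$ is Fredholm of index zero. For $g\in L^2(B_R)$, the restriction of $(A_\zeta-\lambda^2)^{-1}g$ to $B_{R_1}$ is the same for all $\zeta$ such that $(\zeta,\lambda)\in\mathcal D$ and the inverse exists.
\end{lemma}

\begin{proof}
The operator is elliptic. Near infinity it differs from the invertible operator $-e^{-2\zeta}\Delta-\lambda^2$ by a potential that tends to zero. Hence it is Fredholm. It is holomorphic on the connected set $\mathcal D$ and invertible at $(0,i)$. So its index is zero, and it is invertible off a proper analytic subset, whose complement is connected.

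For small real $\zeta$, the diffeomorphism $x\mapsto e^{\zeta h}x$ conjugates $A_\zeta$ to $A$ and fixes $B_{R_1}$. The $\zeta$--derivative of the restricted inverse therefore vanishes near $(0,i)$, and hence wherever the inverse exists. For fixed $\lambda$, the relevant $\zeta$ form either the empty set or a rectangle minus a discrete set, which is connected.
\end{proof}

Thus $\cR(\lambda)$ extends holomorphically to all $\lambda$ for which such a $\zeta$ exists.

\subsection{Small energies}
Fix $0<\tau\leq\pi-2\beta\theta_0$. We call $\theta\in[0,\theta_0]$ \emph{admissible} for $\lambda$ if
\begin{equation}\label{eq_adm}
\tau\leq\sigma\leq\pi,\qquad\text{where }\sigma:=2\arg\lambda+\alpha\theta .
\end{equation}
In this case $\arg\lambda+\theta=\sigma/2+\beta\theta\in(0,\pi)$, so $(i\theta,\lambda)\in\mathcal D$. The following estimate is related to the weighted coercivity condition of \cite{wang}. The point here is its range of angles.

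\begin{lemma}\label{lem_low}
Let $\varepsilon$ be small and $R_1$ large. There is a $\lambda_0>0$ such that, if $0<|\lambda|\leq\lambda_0$ and $\theta$ is admissible, then
\[
\re\langle e^{i\nu}(A_{i\theta}-\lambda^2)u,u\rangle\gtrsim\|u\|_\cH^2+|\lambda|^2\|u\|^2,\qquad \nu(r)=\alpha\theta h(r)+\frac{\pi-\tau}2 .
\]
In particular $A_{i\theta}-\lambda^2$ is invertible, and $\|(A_{i\theta}-\lambda^2)^{-1}g\|_\cH\lesssim\|g\|$ for $g\in L^2(B_R)$.
\end{lemma}

\begin{proof}
We consider the three parts of the operator in turn. First,
\[
\re e^{i\nu-2i\theta h}=\sin(\tau/2+2\beta\theta h)\geq\sin(\tau/2).
\]
After an integration by parts, the derivative terms therefore contribute at least
\[
\sin(\tau/2)\|\nabla u\|^2-C\varepsilon\int_{r>R_1}\left(|\nabla u|^2+r^{-1}|u||\nabla u|\right)\geq\sin(\tau/2)\|\nabla u\|^2-C'\varepsilon\|u\|_\cH^2 .
\]
Second, (V3) gives $\re(e^{i\nu}V(z\omega))=\sin(\tau/2)V(x)+o(1)r^{-\alpha}1_{r>R_1}$ as $R_1\to\infty$. By Lemma~\ref{lem_hardy} these two parts together are $\gtrsim\|u\|_\cH^2$ once $\varepsilon$ is small and $R_1$ is large.

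Third, for $r\geq R_2$ we have $\re(-\lambda^2e^{i\nu})=|\lambda|^2\sin(\sigma-\tau/2)\geq|\lambda|^2\sin(\tau/2)$. On $B_{R_2}$ this term is absorbed if $\lambda_0$ is small. Invertibility follows from Lemma~\ref{lem_scaling}.
\end{proof}

\subsection{Large energies}

\begin{lemma}\label{lem_high}
There are $\mu_0,\delta>0$ such that, for $\lambda=\mu+i\eta$ with $\mu\geq\mu_0$ and $|\eta|\leq\delta$, we have $(i/\mu,\lambda)\in\mathcal D$ and $\|(A_{i/\mu}-\lambda^2)^{-1}\|\lesssim\mu^{-1}$.
\end{lemma}

\begin{proof}
The first claim holds if $\delta<1$ and $\mu_0$ is large. Let $M=hI+rh'\,\omega\otimes\omega$. Then $M\geq0$, and $M=I$ for $r\geq R_2$. Expanding in $\zeta=i/\mu$ gives $A_{i/\mu}-\lambda^2=T+T_1$, where
\[
T=-\Delta-\mu^2+2i\mu^{-1}\operatorname{div}(M\nabla),\qquad
\|T_1u\|\lesssim\mu^{-2}\|\nabla^2u\|+\mu^{-1}\|\nabla u\|+(1+\mu\delta)\|u\| .
\]
Let $g=Tu$ and $N=\mu\|u\|+\|\nabla u\|$. The imaginary and real parts of $\langle g,u\rangle$, and ellipticity, yield
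\begin{equation}\label{eq_high}
\|M^{1/2}\nabla u\|^2\leq\|g\|N,\qquad \mu^2\|u\|^2\leq\|\nabla u\|^2+\|g\|N,\qquad\|\nabla^2u\|\lesssim\mu N+\|g\| .
\end{equation}
Take a real vector field $X\in C_c^\infty$ with $X=x$ on $B_{R_2}$, and let $\tilde u=X\cdot\nabla u+\frac12(\operatorname{div}X)u$. Then
\[
\re\langle(-\Delta-\mu^2)u,\tilde u\rangle=\re\int\sum_{j,k}\partial_jX_k\,\partial_ku\,\partial_j\bar u-\frac14\int(\Delta\operatorname{div}X)|u|^2 .
\]
Integrating the term with $M$ by parts once, we obtain
\[
\int_{B_{R_2}}|\nabla u|^2\lesssim\|M^{1/2}\nabla u\|^2+\|u\|^2+\|g\|N+\mu^{-1}\|M^{1/2}\nabla u\|\left(\|\nabla^2u\|+N\right).
\]
Together with \eqref{eq_high} this gives
\[
N^2\lesssim\|g\|N+\mu^{-2}N^2+(\|g\|N)^{1/2}(N+\|g\|),
\]
so $N\lesssim\|g\|$ for large $\mu$. Consequently $\|T_1u\|\lesssim(\mu^{-1}+\delta)\|Tu\|$, and $T_1$ can be absorbed. Invertibility follows from Lemma~\ref{lem_scaling}.
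\end{proof}

We define the spectral density by
\[
\rho(\lambda)=\frac1{2i}\left(\cR(\lambda)-\cR(\bar\lambda)^*\right).
\]

\begin{proposition}\label{prop_cont}
For every $\varphi_0<\pi/(2\gamma)$ there is a $\lambda_0>0$ such that $\rho$ is holomorphic and bounded on $\{|\arg\lambda|\leq\varphi_0,\ 0<|\lambda|\leq\lambda_0\}$. For every $\mu_1>0$ there is a $\delta>0$ such that $\rho$ is holomorphic and $O(|\lambda|^{-1})$ on $\{\re\lambda\geq\mu_1,\ |\im\lambda|\leq\delta\}$. For bounded Borel functions $\Phi$,
\begin{equation}\label{eq_stone}
1_{B_R}\Phi(\sqrt A)1_{B_R}=\frac2\pi\int_0^\infty\Phi(\lambda)\rho(\lambda)\lambda\,d\lambda
\end{equation}
in the weak sense.
\end{proposition}

\begin{proof}
An admissible angle exists whenever $(\tau-\alpha\theta_0)/2\leq\arg\lambda\leq\pi/2$. As $\theta_0\to\pi/(2\beta)$ and $\tau\to0$, the left endpoint tends to $-\pi\alpha/(4\beta)=-\pi/(2\gamma)$. Lemma~\ref{lem_low} thus bounds $\cR$ for $-\varphi_0\leq\arg\lambda\leq\pi/2$ and small $|\lambda|$. The identity $\cR(\lambda)=\cR(e^{i\pi}\bar\lambda)^*$ extends this to $\arg\lambda\leq\pi+\varphi_0$. This proves the first claim.

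By Lemma~\ref{lem_high} and the analytic Fredholm theorem for $A_{i/\mu_0}$, the function $\cR$ is meromorphic near $(0,\infty)$. By self--adjointness a pole at $\lambda>0$ is simple, and its residue is a multiple of $1_{B_R}1_{\{\lambda^2\}}(A)1_{B_R}$. The Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS} states that a bounded potential with $V\to0$ and $r\partial_rV\to0$ at infinity has no positive eigenvalues. It applies here by (V3) and Cauchy's estimate. So there are no poles on $(0,\infty)$, and the second claim follows from Lemma~\ref{lem_high} and compactness. Finally, Eq.~\eqref{eq_stone} is Stone's formula, since $0$ is not an eigenvalue.
\end{proof}

\section{The spectral measure at zero energy}\label{sec_measure}

\subsection{The sharp bound in a sector}

\begin{proposition}\label{prop_PL}
Let $0\leq\varphi<\pi/(2\gamma)$ and $a'<a$. For small $\lambda$ with $\arg\lambda=\varphi$,
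\[
\|\rho(\lambda)\|\lesssim\exp(-a'\re\lambda^{-\gamma}).
\]
\end{proposition}

\begin{proof}
Take $\varphi<\varphi_0<\pi/(2\gamma)$ and $a'<a''<a$. The function $\Psi(\lambda)=\int_0^\lambda\rho(\mu)\mu\,d\mu$ is holomorphic and bounded in the sector of Proposition~\ref{prop_cont}. For $\lambda>0$ we have $\|\Psi(\lambda)\|\lesssim e^{-a''\lambda^{-\gamma}}$ by Eq.~\eqref{eq_stone} and Lemma~\ref{lem_agmon}. On $\{0\leq\arg\lambda\leq\varphi_0,\ |\lambda|\leq\lambda_0\}$ consider the subharmonic function
\[
\log\|\Psi(\lambda)\|+a''|\lambda|^{-\gamma}\,\frac{\sin(\gamma(\varphi_0-\arg\lambda))}{\sin(\gamma\varphi_0)} .
\]
It is bounded above on the boundary, and it is at most $C|\lambda|^{-\gamma}$ near the vertex. The opening of the sector is less than $\pi/\gamma$, so the function is bounded above by the Phragm\'en--Lindel\"of principle. The same holds in the reflected sector.

As $\varphi_0\to\pi/(2\gamma)$, the quotient of sines tends to $\cos(\gamma\arg\lambda)$. The claim now follows from Cauchy's estimate for $\Psi'$ on discs of radius $\delta|\lambda|$ with $\delta$ small.
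\end{proof}

\subsection{Factorization through the far field}
In the rest of this section we assume (V4), where we may take $\delta_0\leq\beta$. Let $\varphi_1=\pi\alpha/4$. Our goal is the following result.

\begin{proposition}\label{prop_asym}
The limit \eqref{eq_F} defines a bounded operator $\cF:L^2(B_R)\to L^2(\Sp)$, and $\cF g\neq0$ if $g\geq0$ and $g\neq0$. In operator norm,
\[
\rho(\lambda)=e^{-a\lambda^{-\gamma}}(\Pi+o(1))\qquad\text{as }\lambda\to0,\quad|\arg\lambda|\leq\varphi_1 .
\]
\end{proposition}

We first suppose that $q\equiv c$. Fix $\pi/2<\theta_0<\min(\pi,\pi/(2\beta))$, and take $\tau$ so small that $\tau<2\varphi_1<\alpha\theta_0-\tau$. Then, for some $\varphi_0\in(\varphi_1,\pi/2)$, every $\lambda$ in
\[
\Sigma=\{|\arg\lambda|<\varphi_0,\ 0<|\lambda|<\lambda_0\}
\]
has an admissible angle $\theta$. On the ray $\arg\lambda=\varphi_1$ the angle $\theta=0$ is admissible.

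Let $P_J$ project onto the spherical harmonics of degree at most $J$, with $P_J=I$ if $d=1$. Let $A_\zeta^J=P_JA_\zeta P_J$, acting on the range of $P_J$. The projection commutes with $\Delta$ and with all radial operators. Hence Lemmas~\ref{lem_scaling} and~\ref{lem_low} hold for $A_\zeta^J$, with the same constants. For $g\in L^2(B_R)$ put
\[
u=(A^J_{i\theta}-\lambda^2)^{-1}P_Jg,
\]
and define $\cR^J$ and $\rho^J$ accordingly. For fixed $\lambda\in\Sigma$ these functions $u$ are bounded in $H^1$, and every weak limit as $J\to\infty$ solves the full equation. Therefore
\begin{equation}\label{eq_galerkin}
\rho^J(\lambda)\to\rho(\lambda)\quad\text{weakly as }J\to\infty .
\end{equation}

For $r>R_1/2$ the function $w=z^{(d-1)/2}u$ solves a finite system with holomorphic coefficients,
\[
-\partial_z^2w+(p^2-z^{-2}\Delta_\Sp+V_1(z))w=0,\qquad p^2=cz^{-\alpha}-\lambda^2 .
\]
Here $\|V_1(z)\|\lesssim|z|^{-1-\alpha/2-\delta_0}$ uniformly in $J$, and $V_1(z)$ is Hermitian for $z>0$. In particular $w$ extends holomorphically in $z$. For $0<\arg(\lambda^2z^\alpha)<2\pi$ we take
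\[
p=\sqrt c\,z^{-\alpha/2}(1-\lambda^2z^\alpha/c)^{1/2},\qquad G=p^{-1/2}\exp\left(-\int_0^zp\right),
\]
with principal powers of $1-\lambda^2z^\alpha/c$ and integration along the ray. For large $|z|$ these functions extend continuously to $\arg(\lambda^2z^\alpha)=0$, and $p\to-i\lambda$ as $z\to\infty$. The Liouville--Green substitution $w=Gv$, cf.~\cite{olver}, gives
\begin{equation}\label{eq_v}
-\partial_z(p^{-1}\partial_zv)+2\partial_zv+p^{-1}(-z^{-2}\Delta_\Sp+U)v=0,
\end{equation}
where $U=V_1-p^{1/2}\partial_z^2p^{-1/2}$.

\begin{lemma}\label{lem_factor}
The limit $\cF^J(\lambda)g=\lim_{r\to\infty}v(re^{i\theta})$ exists, and $p^{-1}\partial_zv\to0$. The limit does not depend on the admissible angle and is holomorphic in $\lambda\in\Sigma$. Moreover,
\begin{equation}\label{eq_factor}
\rho^J(\lambda)=e^{-a\lambda^{-\gamma}}\,\cF^J(\bar\lambda)^*\cF^J(\lambda).
\end{equation}
\end{lemma}

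\begin{proof}
In this proof $J$ is fixed. For large $|z|$ consider the Volterra equation
\begin{equation}\label{eq_volterra}
v(z)=v_\infty+\frac12\int_z^{\infty}\left(1-e^{-2\int_z^sp}\right)p(s)^{-1}\left(-s^{-2}\Delta_\Sp+U(s)\right)v(s)\,ds,
\end{equation}
where the path is the half--line in the direction $e^{i\theta}$. Along it $\re\int_z^sp$ increases, since $0<\arg\lambda+\theta<\pi$. The kernel is therefore integrable.

Iteration gives, for every $v_\infty$, a solution of Eq.~\eqref{eq_v} with $v\to v_\infty$ and $p^{-1}\partial_zv\to0$. The convergence is uniform in each sector $\theta'\leq\arg z\leq\theta$ with $\theta'\geq0$ and $2\arg\lambda+\alpha\theta'\geq0$, and the solution is holomorphic in $\lambda$. For these solutions $w$ decays exponentially on the ray $\arg z=\theta$. By Levinson's theorem all other solutions $w$ grow exponentially there. Since $u\in L^2$, our $v$ is of the form \eqref{eq_volterra}. By Lemma~\ref{lem_scaling} the Cauchy data of $w$ in $R_1/2<r<R_1$ are holomorphic in $\lambda$ and independent of $\theta$. This proves the first assertions.

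If $\lambda>0$ we may take $\theta'=0$. Green's formula gives
\[
\langle\rho^J(\lambda)g,g\rangle=\im\langle w'(r),w(r)\rangle_{L^2(\Sp)}
\]
for $R_1/2<r<R_1$, and the right side is constant along the real axis. For large $r$ we have $p=-i|p|$ and $|p||G|^2=e^{-a\lambda^{-\gamma}}$. Letting $r\to\infty$ we obtain $e^{-a\lambda^{-\gamma}}\|\cF^J(\lambda)g\|^2$. Now Eq.~\eqref{eq_factor} follows by polarization and analytic continuation.
\end{proof}

\subsection{Uniform bounds for the far field}
We now need estimates that are uniform in $J$ and $\lambda$. On the ray $z=re^{i\theta}$, $r\geq R_2$, put
\[
k=e^{i\theta}p=e^{i\beta\theta}\left(cr^{-\alpha}-|\lambda|^2e^{i\sigma}\right)^{1/2},\qquad y=v-\frac{v'}{2k},
\]
where primes denote $r$--derivatives.

\begin{lemma}\label{lem_far}
Uniformly in $J$ and $\lambda\in\Sigma$ we have $\|\cF^J(\lambda)\|\lesssim1$. For all large $r$, all $L\geq1$ and every spherical harmonic $Y$,
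\begin{align}
|\langle\cF^J(\lambda)g-y(r),Y\rangle|&\leq C_Yr^{-\delta_0}\|g\|,\label{eq_weak}\\
\|(I-P_L)\cF^J(\lambda)g\|^2&\leq\left(Cr^{-\delta_0}+C_rL^{-1}\right)\|g\|^2 .\label{eq_tight}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq_adm} we have $|\arg k|\leq(\pi-\tau)/2$, and $|k|^2$ is comparable to $r^{-\alpha}+|\lambda|^2$. Hence $\re k^{-1}\geq\delta|k|^{-1}$ and $r|k'|+r^2|k''|\lesssim|k|$. Eq.~\eqref{eq_v} becomes
\begin{equation}\label{eq_vr}
2y'=-(v'/k)'+2v'=-k^{-1}(-r^{-2}\Delta_\Sp+\tilde U)v,
\end{equation}
where $\tilde U=e^{2i\theta}U$. It satisfies $|k|^{-1}(r^{-2}+\|\tilde U\|)\leq\varpi(r):=Cr^{-1-\delta_0}$. For $S=I$ or $S=I-P_L$ define
\[
N_S=\|Sv\|^2-\re\langle k^{-1}Sv',Sv\rangle .
\]
Then $N_S\to\|S\cF^J(\lambda)g\|^2$ as $r\to\infty$. By Eq.~\eqref{eq_vr},
\begin{equation}\label{eq_mono}
\begin{split}
N_S'&=-\re(k^{-1})\left(\|Sv'\|^2+r^{-2}\|\nabla_\Sp Sv\|^2\right)-\re\langle k^{-1}\tilde Uv,Sv\rangle\\
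&\leq-\delta|k|^{-1}\|Sv'\|^2+\varpi\|v\|^2 .
\end{split}
\end{equation}
The angular term has a favorable sign, and this is why nothing depends on $J$.

We have $\|v\|^2\leq2N_I+|k|^{-2}\|v'\|^2$ and $\varpi|k|^{-1}\lesssim r^{-\beta-\delta_0}$. Hence there is a fixed $R_3$ such that
\[
N_I'+\tfrac\delta2|k|^{-1}\|v'\|^2\leq2\varpi N_I\qquad\text{for } r\geq R_3 .
\]
By Lemma~\ref{lem_low}, $N_I\lesssim\|g\|^2$ at some point of $[R_3,R_3+1]$. Since $\varpi$ is integrable and $N_I$ has a nonnegative limit, Gronwall's inequality gives
\[
0\leq N_I(r)\lesssim\|g\|^2\quad\text{for } r\geq R_3+1,\qquad\int_{R_3+1}^\infty|k|^{-1}\|v'\|^2\,dr\lesssim\|g\|^2 .
\]
This bounds $\cF^J(\lambda)$. It also shows that
\[
\int_r^\infty\varpi\|v\|^2\lesssim r^{-\delta_0}\|g\|^2,\qquad\text{and hence}\qquad\int_r^\infty\varpi\|v\|\lesssim r^{-\delta_0}\|g\| .
\]
Pairing Eq.~\eqref{eq_vr} with $Y$ and integrating yields \eqref{eq_weak}.

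For $S=I-P_L$, \eqref{eq_mono} gives $\|S\cF^J(\lambda)g\|^2\leq N_S(r)+Cr^{-\delta_0}\|g\|^2$. Average this over $[r,r+1]$. On that shell $\|Su\|\leq C_rL^{-1}\|u\|_\cH$, so the average of $N_S$ is at most $C_rL^{-1}\|g\|^2$. This proves \eqref{eq_tight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_asym}]
Let $J_j\to\infty$, let $\lambda_j\to0$ on the ray $\arg\lambda=\varphi_1$, and let $g_j\rightharpoonup g$ in $L^2(B_R)$. We use $\theta=0$. The corresponding $u_j$ are bounded in $\cH$, and each weak limit solves $Au=g$. So $u_j\rightharpoonup u_0:=A^{-1}g$.

Define $k_0$, $v_0$, $y_0$ from $u_0$ with $\lambda=0$. Then $k_0=\sqrt c\,r^{-\alpha/2}$, and $v_0$ is the expression under the limit in \eqref{eq_F}. Moreover $y_j\rightharpoonup y_0$ in $L^2_{\rm loc}$.

By \eqref{eq_tight} the sequence $\cF^{J_j}(\lambda_j)g_j$ is precompact in $L^2(\Sp)$. By \eqref{eq_weak} each limit point $v_\infty$ satisfies $\langle y_0(r),Y\rangle\to\langle v_\infty,Y\rangle$ for all $Y$. So the limit point is unique. Since $v_0'=2k_0(v_0-y_0)$ and $u_0\in\cH$, we have
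\[
\langle v_0(r),Y\rangle=\int_r^\infty2k_0(s)e^{-2\int_r^sk_0}\langle y_0(s),Y\rangle\,ds\longrightarrow\langle v_\infty,Y\rangle .
\]
Thus $\cF g$ exists and equals $v_\infty$. The operator $\cF$ is bounded and inherits \eqref{eq_tight}, so it is compact. As the sequences were arbitrary, $\|\cF^J(\lambda)-\cF\|\to0$ as $J\to\infty$ and $\lambda\to0$ on the ray.

The functions $\cF^J-\cF$ are holomorphic and uniformly bounded in $\Sigma$. The harmonic measure of a segment $\{\arg\lambda=\varphi_1,\ |\lambda|\leq\mu\}$, seen from points with $|\arg\lambda|\leq\varphi_1$ and $|\lambda|\leq\mu/2$, is bounded below independently of $\mu$. By the two--constants theorem the convergence therefore holds uniformly for $|\arg\lambda|\leq\varphi_1$. The asymptotics of $\rho$ now follow from \eqref{eq_factor} and \eqref{eq_galerkin}.

If $g\geq0$ and $g\neq0$, then $u_0>0$. The positive function $\int_\Sp v_0$ then solves a scalar equation of the form \eqref{eq_vr} with $k=k_0$, whose potential obeys the same bound as $\tilde U$. It is bounded, so it solves the corresponding Volterra equation \eqref{eq_volterra}. If its limit were zero, it would vanish identically. Hence $\cF g\neq0$.

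It remains to consider $d=1$ with $q(1)\neq q(-1)$. The two ends decouple for $r>R_1/2$, and the above applies to each of them with $q(\pm1)$ in place of $c$. The right side of Eq.~\eqref{eq_factor} becomes a sum of two terms. The term with the larger coefficient is negligible, because $\re\lambda^{-\gamma}\to+\infty$. The limit \eqref{eq_F} vanishes at that end, so the result is unchanged.
\end{proof}

\section{Oscillatory integral estimates}\label{sec_osc}

\subsection{Upper bounds and asymptotics}
For $n=1,2$ let $\varphi_n=\pi/(2(\gamma+n))$. This agrees with the earlier definition of $\varphi_1$, and $\varphi_2<\varphi_1<\pi/(2\gamma)$. Let $\Gamma_n$ be a short segment of the ray $\arg\lambda=\varphi_n$ that starts at $0$.

\begin{lemma}\label{lem_saddle}
For $\lambda\in\Gamma_n$ we have $|e^{it\lambda^n-a\lambda^{-\gamma}}|\leq e^{-\kappa_nt^{\beta_n}}$. Let $K$ be a bounded continuous function on $\Gamma_n$, with values in a Banach space and with limit $K_0$ at zero. Then, with $s=te^{-i\pi/2}$ and $t\to\infty$,
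\[
\int_{\Gamma_n}e^{it\lambda^n-a\lambda^{-\gamma}}K(\lambda)\lambda^{n-1}d\lambda=\left(\frac{2\pi\lambda_n(s)^n}{n(n+\gamma)s}\right)^{1/2}e^{-b_ns^{\beta_n}}(K_0+o(1)).
\]
\end{lemma}

\begin{proof}
Since $n\varphi_n+\gamma\varphi_n=\pi/2$ and $\gamma\varphi_n=\pi\beta_n/2$, we have on $\Gamma_n$
\[
it\lambda^n-a\lambda^{-\gamma}=-e^{-i\pi\beta_n/2}\left(t|\lambda|^n+a|\lambda|^{-\gamma}\right).
\]
The first claim follows from Eq.~\eqref{eq_min}. Substituting $\lambda=\lambda_n(s)\xi$ with $\xi>0$ turns the exponent into $-Z(\xi^n+\frac n\gamma\xi^{-\gamma})$. Here $Z=s\lambda_n(s)^n$ tends to infinity along a fixed ray in the open right half--plane. The bracket has its only minimum at $\xi=1$, with second derivative $n(n+\gamma)$. Laplace's method gives the formula. The contribution of $K-K_0$ is of lower order, because the integral of the modulus of the exponential has the same size as the main term.
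\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rate}(i)]
We may assume that the data are real with $\|f\|_{H^1}+\|g\|\leq1$. We define $\rho$ with the ball $B_{R+3}$. Let $\eta(t)$ be smooth, with $\eta=0$ for $t\leq0$ and $\eta=1$ for $t\geq1$. Then
\[
(\partial_t^2+A)(\eta\psi)=F:=2\eta'\psi_t+\eta''\psi .
\]
The source $F$ is supported in $[0,1]\times B_{R+1}$, and $\|F\|_{L^2}\lesssim1$. Put $\hat F(\lambda)=\int e^{-i\lambda t}F(t)\,dt$. This entire function is bounded in horizontal strips and square integrable on horizontal lines. Duhamel's formula and Eq.~\eqref{eq_stone} give, on $B_{R+3}$ and for $t\geq1$,
\begin{equation}\label{eq_rep}
\psi(t)=\frac2\pi\im\int_0^\infty e^{it\lambda}\rho(\lambda)\hat F(\lambda)\,d\lambda .
\end{equation}
By Proposition~\ref{prop_cont} we may deform the contour into a segment $\Gamma_1$ followed by a horizontal half--line at some height $\delta>0$.

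On the half--line $\rho=O(|\lambda|^{-1})$. Its contribution $\psi_2$ satisfies $\|\psi_2(t)\|\lesssim e^{-\delta t}$ by Cauchy--Schwarz, and $\|e^{\delta t}\partial_t\psi_2\|_{L^2_{t,x}}\lesssim1$ by Plancherel's theorem. On $\Gamma_1$ we use Proposition~\ref{prop_PL} and the first part of Lemma~\ref{lem_saddle}, with $a'$ in place of $a$. If $a'$ is close to $a$, this contribution and its time derivative are $O(e^{-\kappa't^\beta})$. Altogether, for $t\geq2$,
\[
\|\psi\|_{L^2([t-1,t+1]\times B_{R+3})}+\|\psi_t\|_{L^2([t-1,t+1]\times B_{R+3})}\lesssim e^{-\kappa't^\beta}.
\]
Pairing Eq.~\eqref{eq_wave} with a cut--off multiple of $\psi$ gives the same bound for $\nabla\psi$ in $L^2([t-\frac12,t]\times B_{R+1})$. The local energy inequality then gives the bound at time $t$ on $B_R$. For $t\leq2$ the claim is the standard energy estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
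We use the same contour in Eq.~\eqref{eq_rep}. By Proposition~\ref{prop_asym},
\[
\rho(\lambda)\hat F(\lambda)=e^{-a\lambda^{-\gamma}}(\Pi\hat F(0)+o(1))
\]
on $\Gamma_1$, uniformly in the data. Integration by parts gives
\[
\hat F(0)=\int_0^1\eta'\psi_t\,dt=g-A\int_0^1(1-\eta)\psi\,dt .
\]
The last integral has compact support, so $\cF\hat F(0)=\cF g$. Lemma~\ref{lem_saddle} with $n=1$ yields
\[
\psi(t)=\frac2\pi\im\left[\sqrt{\frac{\pi\alpha\lambda_1(s)}{s}}\;e^{-bs^\beta}(\Pi g+o(1))\right],\qquad s=te^{-i\pi/2}.
\]
Here $\lambda_1(s)=\beta b\,s^{-\alpha/2}$ and $s^\beta=t^\beta(\sin\frac{\pi\alpha}4-i\cos\frac{\pi\alpha}4)$. This is the stated formula. Finally, $\langle\Pi g,g\rangle=\|\cF g\|^2>0$ for nonzero $g\geq0$ by Proposition~\ref{prop_asym}.
\end{proof}

\subsection{Lower bounds}
For the Schr\"odinger group, the idea of comparing decay in real and imaginary time goes back to Khalfin \cite{khalfin}. The cosine has frequencies of both signs and needs a different argument. Ours is in the spirit of weighted polynomial approximation, cf.~\cite{koosis}.

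\begin{lemma}\label{lem_uncertainty}
Let $0<\beta<1$ and $b>0$. Let $m$ be a finite positive measure on $[0,\infty)$ such that $\mathcal L(s)=\int e^{-s\lambda}dm(\lambda)$ satisfies $\log\mathcal L(s)=-(b+o(1))s^\beta$. Then $\mathcal C(t)=\int\cos(t\lambda)\,dm(\lambda)$ satisfies
\[
\limsup_{t\to\infty}\ t^{-\beta}\log|\mathcal C(t)|\geq-b\cos(\pi\beta/2).
\]
\end{lemma}

\begin{proof}
Suppose that $|\mathcal C(t)|\lesssim e^{-\kappa'|t|^\beta}$ with $\kappa'>b\cos(\pi\beta/2)$. We have
\[
\mathcal L(s)=\frac s\pi\int_\R\frac{\mathcal C(t)}{s^2+t^2}\,dt .
\]
The left side decays faster than any power of $s$. Expanding the right side in $s^{-1}$, we conclude that $\int t^{2j}\mathcal C(t)\,dt=0$ for all $j\geq0$.

Let $E(z)=\sum_{j\geq0}z^j/\Gamma(1+2j/\beta)$ be the Mittag--Leffler function. By \cite[\S18.1]{erdelyi},
\[
|E(z)|\lesssim\exp(\re z^{\beta/2})\quad\text{for }|\arg z|\leq\pi,\qquad E(x)\sim\tfrac\beta2\exp(x^{\beta/2})\quad\text{as }x\to+\infty .
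\]
Choose $\xi_1>0$ with $b<\xi_1^{\beta/2}<\kappa'/\cos(\pi\beta/2)$. For fixed $s>0$ put
\[
I(\xi)=\int_\R\mathcal C(t)\,\frac{E(\xi s^2)-E(-\xi t^2)}{s^2+t^2}\,dt .
\]
By the bound on $E$, this function is holomorphic in a complex neighborhood of $[0,\xi_1]$. For small $|\xi|$ we may integrate the power series term by term. Each term is a polynomial in $t^2$, so $I(\xi)=0$. Hence $I(\xi_1)=0$, which means that
\[
E(\xi_1s^2)\,\mathcal L(s)=\frac s\pi\int_\R\frac{\mathcal C(t)E(-\xi_1t^2)}{s^2+t^2}\,dt=O(s^{-1}).
\]
Thus $\mathcal L(s)\lesssim\exp(-\xi_1^{\beta/2}s^\beta)$, which contradicts $\xi_1^{\beta/2}>b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rate}(ii)]
Apply Lemma~\ref{lem_uncertainty} to the spectral measure of $\sqrt A$ in the state $g$. Its hypothesis is Lemma~\ref{lem_heat} with $n=1$, and $b\cos(\pi\beta/2)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_schr}]
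For $g\geq0$ supported in $B_R$ we have $\re\langle e^{itA}g,g\rangle=\langle\cos(tA)g,g\rangle$. The lower bound therefore follows from Lemma~\ref{lem_uncertainty}, applied to the spectral measure of $A$, and Lemma~\ref{lem_heat} with $n=2$.

For the remaining claims we write
\[
\chi e^{itA}\chi=\frac2\pi\int_0^\infty e^{it\lambda^2}\rho(\lambda)\lambda\,d\lambda
\]
and deform the contour into a segment $\Gamma_2$ followed by a horizontal half--line. This is legitimate because $\lambda\rho(\lambda)$ is bounded and $|e^{it\lambda^2}|=e^{-2t\re\lambda\im\lambda}$. For the same reason the half--line contributes $O(e^{-\delta t})$. On $\Gamma_2$ we apply Lemma~\ref{lem_saddle} with $n=2$. Combined with Proposition~\ref{prop_PL} it gives the upper bound, and combined with Proposition~\ref{prop_asym} it gives the asymptotic formula.
\end{proof}

\end{document}
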